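\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[T1]{fontenc}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Prl}{\mathrm{Pr}^{\mathrm L}}
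\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.} }

\begin{document}

\title{A direct proof of the six-functor formalism\\ for rigid analytic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayoub, Gallauer and Vezzani that motives
over arbitrary rigid analytic spaces carry a six-functor formalism. The extended
proper base change theorem is deduced from the case of projective spaces by a
topological argument which replaces Chow's lemma. Localization and quasi-compact
base change are deduced from Hensel's lemma. No comparison with motives over
special fibers is needed.
\end{abstract}

\maketitle
\tableofcontents

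\section*{Introduction}

In this paper, we reprove the main theorem of Ayoub, Gallauer and Vezzani
\cite{AGV}. It is stated as a Scholium in their introduction, for \'etale motives
with rational coefficients. Like them, we put no noetherian or dimension
hypothesis on rigid analytic spaces, and we also treat other topologies and
coefficients.

\subsection*{The six-functor formalism}

Fix a connective commutative ring spectrum $\Lambda$ and a topology
$\tau\in\{\nis,\et\}$. For a rigid analytic space $S$, let
$D(S)=\mathbf{RigSH}^{(\wedge)}_\tau(S;\Lambda)$ be the $\infty$-category of
motives over $S$, hypercomplete or not. The Scholium of \cite{AGV} is the case
$D=\mathbf{RigDA}_{\et}(-;\Q)$ of the following statement. We use the notation
\[
\begin{array}{ccc}
Y'&\xrightarrow{\ g'\ }&Y\\
{\scriptstyle f'}\big\downarrow&&\big\downarrow{\scriptstyle f}\\
X'&\xrightarrow{\ g\ }&X
\end{array}
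\]
for a Cartesian square.

\begin{thm*}
The functor $D$ extends to a lax monoidal functor
$\Corr(\mathrm{RigSpc},\mathrm{lft})\to\Prl$. Thus there is an adjunction
$(f_!,f^!)$ for every $f$ locally of finite type, and $f_!$ is coherently
compatible with composition, base change and the projection formula (Theorem
\ref{thm:shriek}). Moreover:
\begin{enumerate}
\item For a closed immersion $i$ with open complement $j$, the functor $i_*$ is
fully faithful and $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a cofiber sequence
(Theorem \ref{thm:loc}).
\item The map $g^*f_*\to f'_*g'^*$ is invertible if $g$ is smooth. It is also
invertible if $f$ is quasi-compact and quasi-separated, provided that $D$ is not
hypercompleted and that $\Lambda$ is eventually coconnective when $\tau=\et$
(Theorem \ref{thm:qc}).
\item If $f$ is proper, then $g^*f_*\to f'_*g'^*$ is invertible for every $g$, and
$g_\sharp f'_*\to f_*g'_\sharp$ is invertible for every smooth $g$ (Corollary
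\ref{cor:pbc}).
\item If $f$ is proper, then $f_!\simeq f_*$. If $f$ is smooth, then
$f^!\simeq\Th(\Omega_f)\otimes f^*$; for $\mathbf{RigDA}_{\et}(-;\Q)$ and pure
relative dimension $d$, this is $f^*(d)[2d]$ (Theorem \ref{thm:ambi} and
Proposition \ref{prop:orient}).
\item Smooth proper spaces have dualizable motives, and the usual formulas relate
$f_!$, $f^!$ and $\iHom$ (Corollary \ref{cor:dual}).
\end{enumerate}
\end{thm*}

\subsection*{A substitute for Chow's lemma}

The heart of the theorem is the extended proper base change (3). Ayoub
\cite{Ayo15} obtained it for projective morphisms. For schemes, one passes from
there to proper morphisms by Chow's lemma, which is false in rigid analytic
geometry. The proof in \cite{AGV} therefore compares rigid analytic motives with
algebraic motives over the special fibers of all formal models (Theorems 3.6.1
and 4.1.3 there), and changes topology in a separate step.

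We show that the projective case suffices after all. Let $Y\to X$ be proper, let
$V\subset Y$ be a quasi-compact open with an immersion into $P=\PP^n_X$, and let
$Z$ be the \emph{topological} closure of the graph of $V$ in $Y\times_XP$. For
schemes, $Z\to P$ may have large fibers. Here it is injective, because the
boundary of $V$ consists only of higher rank valuations on residue fields of
points of $V$. So, locally on $P$, the set $Z$ fits into a single affinoid, and
from there it embeds as a closed subset of a projective space. It does not matter
that $Z$ is not an analytic subspace, since we only use it as the support of a
motive. The argument (Proposition \ref{prop:chow} and Theorem \ref{thm:main})
handles all topologies and all the exchange maps at once.

\subsection*{Continuity from Hensel's lemma}

Both (1) and (2) follow from the fact that sections of a Nisnevich motive commute
with completed filtered colimits of algebras. The functor of points of a smooth
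affinoid does not commute with such colimits. However, its quotient by a suitable
congruence relation does, and the congruence classes are balls. This remark
replaces the approximation of cubical homotopies in \cite{Vez} and
\cite[\S2.6]{AGV}.

\subsection*{Relation with earlier work}

We take only definitions from \cite{AGV}. Apart from standard foundations, we use
Ayoub's purity theorem for projective spaces \cite{Ayo07} and the general
categorical construction of six-functor formalisms \cite{LZ,Mann,HM,CLL}. Both are
stated where they are needed.

The closure of a graph is of course the classical tool for Chow's lemma. Direct
images supported on it are used, together with that lemma, for derived schemes in
\cite[\S17.3]{CMS}. The graph in $Y\times_XP$ also occurs in the last step of the
proof of \cite[Theorem 4.1.4]{AGV}, after the Nisnevich case has been
established. That the closure of $V$ is insensitive to the ambient proper space
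is the principle behind Huber's universal compactification, and the pairs of
Subsection \ref{sub:constr} are a form of his pseudo-adic spaces \cite{Hub}.
Passing from $\sharp$-pushforwards to projective pushforwards goes back to
\cite[\S3]{Ayo10}; see \cite{Mag} for a general version. Our treatment of
continuity is inspired by Scholze's finitary ball-invariant sheaves \cite{Sch},
where quotients by small balls also appear. His theory has six functors as well,
but it is a different, overconvergent and arc-local, theory. The nilpotence
argument for \'etale descent is in the manner of \cite{MNN,CM}.

The body of \cite{AGV} contains results beyond the Scholium which we do not
reprove. One is the description of rigid analytic motives by modules in algebraic
motives (Theorem 3.3.3 there), which we do not need. Another is a hypercomplete
variant of quasi-compact base change, under dimension hypotheses (Theorem
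2.7.1(2) there).

\subsection*{Notation and conventions}

A \emph{space} is a rigid analytic space in the sense of Fujiwara--Kato
\cite{FK}. We abbreviate ``quasi-compact and quasi-separated'' to qcqs. Monoidal
means symmetric monoidal, and $\map$ denotes mapping spectra. We write $\B^n$ for
the closed unit ball and $\A^n$ for the analytic affine space. More generally, a
finite type $\Z$-scheme $S$ has an analytification $S_X$ over any space $X$
\cite[II, \S9.1]{FK}.

\section{Rigid analytic geometry}

This section contains the geometric input. The two main points are Proposition
\ref{prop:chow} and Lemma \ref{lem:hensel}.

\subsection{Recollections}

Every space is locally of the form $\Sp A=\Spf(A)^{\mathrm{rig}}$, where $A$ is
$\pi$-adically complete for a nonzero divisor $\pi$. An \emph{$A$-algebra} is
always $\pi$-torsion-free and $\pi$-adically complete. Quotients, tensor products
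and colimits are formed among such algebras, by killing torsion and completing.
So for a filtered colimit $R=\colim R_\alpha$ we have
$R/\pi^k=\colim R_\alpha/\pi^k$. Formal models are $\pi$-torsion-free. For $U$
qcqs over $\Sp A$, the ring $\cO^+(U)$ is the uncompleted colimit of the
$A$-algebras $\cO(\cU)$, where $\cU$ runs through the models of $U$. Rational
subsets form a basis of $\Sp A$ which is stable under intersections.

A morphism is proper, or a closed immersion, if locally on the target it has a
formal model with this property. An \emph{immersion} is a closed immersion
followed by an open one. We call $Y\to X$ \emph{quasi-projective} (resp.\
\emph{projective}) if $Y$ has an immersion (resp.\ a closed immersion) into some
$\PP^n_X$ over $X$. A morphism locally of finite type is quasi-projective locally
on its source, since small opens are closed in a ball over an open of $X$. The
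diagonal of a proper morphism is a closed immersion.

The points of a space $X$ are given by its completed valued residue fields
$(\kappa(x),\kappa^+(x))$. We need three standard facts about the space $|X|$ of
points \cite[II, \S\S3--4]{FK}.
\begin{enumerate}
\item[(P1)] If $X$ is qcqs, then $|X|$ is the limit of the spectral spaces
underlying its models. Hence the image of a closed set under a morphism of qcqs
spaces is pro-constructible, and its closure is its set of specializations.
\item[(P2)] Every point has a unique maximal generization, given by the
associated rank one valuation. Its formation commutes with all morphisms.
\item[(P3)] The map $|Y_1\times_XY_2|\to|Y_1|\times_{|X|}|Y_2|$ is surjective,
because extensions of a valued field can be amalgamated.
\end{enumerate}

\begin{lemma}\label{lem:closed}
A proper morphism $f:Y\to X$ is closed.
\end{lemma}

\begin{proof}
We may assume that $X$ is qcqs and that $f$ has a proper model. By (P1), it is
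enough to lift a specialization $f(y)\leadsto x$ to a specialization of $y$. In
each proper model of $f$, the specializations of the image of $y$ lying over the
image of $x$ form a nonempty set, which is compact in the constructible topology.
The cofiltered limit of these sets is nonempty.
\end{proof}

\subsection{Closures of graphs}

Here is our substitute for Chow's lemma.

\begin{prop}\label{prop:chow}
Let $V\xrightarrow{\gamma}Q\xrightarrow{h}P$ be morphisms of qcqs spaces, with $h$
proper and $h\gamma$ a monomorphism. Let $Z$ be the closure of $\gamma(|V|)$ in
$|Q|$. Then, locally on $P$, there are an open $Q'\subset Q$ containing $Z$ and an
immersion $e:Q'\to\PP^n_P$ over $P$ such that $e(Z)$ is closed in $\PP^n_P$.
\end{prop}

\begin{proof}
\step{1}
We show that $h$ is injective on $Z$. Let $z_1,z_2\in Z$ have the same image. By
(P3), they are the projections of a point $z$ of $Q\times_PQ$. Let $z^\circ$ be
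the maximal generization of $z$. By (P1), each $z_i$ is a specialization of a
point of $\gamma(|V|)$. By (P2), both projections of $z^\circ$ therefore lie in
$\gamma(|V|)$. By (P3) again, $z^\circ$ comes from $V\times_PV=V$, so it lies on
the diagonal. The diagonal is closed, hence contains $z$, and $z_1=z_2$.

\step{2}
Fix $x\in|P|$. As $Z\cap h^{-1}(x)$ has at most one point, it lies in an open
$Q'\subset Q$ with an immersion $e:Q'\to\PP^n_P$. The set $h(Z\smallsetminus Q')$
is closed by Lemma \ref{lem:closed}, and it misses $x$. Removing it from $P$, we
get $Z\subset Q'$.

Let $\widetilde Z$ be the inverse image of $Z$ in $\PP^n_Q$. It is closed in
$\PP^n_Q$ and contained in $\PP^n_{Q'}$. The graph $\Gamma_e$ of $e$ is closed in
$\PP^n_{Q'}$, so $\Gamma_e\cap\widetilde Z$ is closed in $\widetilde Z$, hence in
$\PP^n_Q$. Its image under the proper map $\PP^n_Q\to\PP^n_P$ is $e(Z)$.
\end{proof}

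\subsection{\'Etale and smooth morphisms}

\begin{dfn}\label{dfn:std}
Let $s=(s_1,\dots,s_m)$ and $t=(t_1,\dots,t_n)$ be variables, let $F$ be an
$n$-tuple in $A\langle s,t\rangle$, and put $\Delta=\det(\partial F_i/\partial t_j)$.
The $A$-algebra $B=A\langle s,t\rangle/(F)$ and the space $H=\Sp B$ are called
\emph{standard smooth} if $\Delta$ is invertible in $B[\pi^{-1}]$, and
\emph{standard \'etale} if moreover $m=0$.
\end{dfn}

Smooth and \'etale morphisms are, by definition, locally of this form
\cite[\S1.3]{AGV}. Standard smooth algebras are stable under base change and
composition, and include rational localizations. So every smooth space over
$\Sp A$ is covered by opens which are standard smooth over $A$.

In Definition \ref{dfn:std}, some $\pi^a-b\Delta$ vanishes in $B$. Modulo
$\pi^{a+1}$, it is then congruent to an element which a power of $\pi$ multiplies
into the ideal $(F)$. As $1+\pi A\langle s,t\rangle$ consists of units, we can fix
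$c$ with $\pi^c\in(\Delta,F)$ in $A\langle s,t\rangle$. For an $A$-algebra $R$,
let $H(R)$ be the set of zeros of $F$ in $R^{m+n}$. Call two zeros $(s,t)$ and
$(s',t')$ \emph{close} if
\[
s\equiv s' \pmod{\pi^{2c+1}}\qquad\text{and}\qquad t\equiv t'\pmod{\pi^{c+1}}.
\]

\begin{lemma}[Hensel]\label{lem:hensel}
If $(s,t)\in R^{m+n}$ satisfies $F(s,t)\equiv0$ modulo $\pi^{2c+1}$, there is a
unique $t'\equiv t$ modulo $\pi^{c+1}$ with $F(s,t')=0$. Consequently, for
$(s,t)\in H(R)$, the map $(s',t')\mapsto(s'-s)/\pi^{2c+1}$ is a bijection from the
set of zeros close to $(s,t)$ onto $R^m$.
\end{lemma}

\begin{proof}
The element $\Delta(s,t)$ divides $\pi^c$. So the Jacobian matrix $J$ at $(s,t)$
satisfies $JJ'=J'J=\pi^c$ for some matrix $J'$ over $R$. Write
\[
F(s,t+\pi^{c+1}y)=F(s,t)+\pi^{c+1}Jy+\pi^{2c+2}G(y)
\]
with $G\in R\langle y\rangle^n$. Since $J'$ is injective, this vanishes if and only
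if $y=-J'(F(s,t)/\pi^{2c+1})-\pi J'G(y)$. The right-hand side is a contraction of
$R^n$, so it has a unique fixed point. For the last assertion, apply this to
$(s',t)$.
\end{proof}

\begin{lemma}\label{lem:approx}
Every $A$-algebra $R$ is a filtered colimit of standard smooth $A$-algebras
$R_\alpha$, in such a way that each element of $R$ lifts to some $R_\alpha$. If $R$
is a quotient of $A$, we may take the $\Sp R_\alpha$ to be open neighborhoods of
$\Sp R$ in $\Sp A$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of a surjection onto $R$ from a polynomial ring $A[x]$ on a
set of variables, empty in the second case. For finite subsets $x'\subset x$ and
$J'\subset J\cap A[x']$ and for $k\geq0$, let $R_\alpha$ be the completion of
$A[x'][J'/\pi^k]$. This is a rational localization of $A\langle x'\rangle$. The
union of the rings $A[x'][J'/\pi^k]$ is $A[x]+J[\pi^{-1}]$, an extension of $R$ by
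a $\pi$-divisible ideal. So its completion is $R$.
\end{proof}

\subsection{Topologies}

The \'etale topology is generated by the jointly surjective families of \'etale
morphisms. The Nisnevich topology is generated by the open covers and the generic
fibers of Nisnevich covers of formal models. Below, \emph{cover} refers to these
generating families.

\begin{lemma}\label{lem:lift}
Let $Z\to X$ be a closed immersion.
\begin{enumerate}
\item A smooth (resp.\ \'etale) $Z$-space is covered by opens of the form
$W_Z=W\times_XZ$, with $W$ smooth (resp.\ \'etale) over $X$.
\item Locally on $X$, a nonempty $\tau$-cover of $Z$ is refined by the pullback of
a $\tau$-cover of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X=\Sp A$ and $Z=\Sp(A/J)$. For (1), lift the equations $F$ of
a standard presentation to $A$, and add a variable $u$ with the equation
$u\Delta=\pi^c$. The new Jacobian determinant is $\Delta^2$, and over $Z$ the
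space is unchanged.

For (2) and $\tau=\et$, lift the members of the cover using (1) and add
$X\smallsetminus Z$. Open covers are treated in the same way. Finally, consider a
Nisnevich cover of a model $\mathcal Z$, which we may take to be an admissible
blowup of $\Spf(A/J)$. Lifting generators of the center embeds $\mathcal Z$ as a
closed formal subscheme in an admissible blowup $\mathcal X$ of $\Spf A$. Lift the
members of the cover Zariski locally to \'etale formal $\mathcal X$-schemes, and
add $\mathcal X\smallsetminus\mathcal Z$.
\end{proof}

Let $\rho$ be a monic polynomial over $\cO^+(U)$ whose discriminant is invertible
in $\cO(U)$. Its \emph{splitting cover} $U_\rho\to U$ is the finite \'etale cover
parametrizing the orderings of its roots. The next lemma is classical over a field
\cite[\S3.1]{dJvdP}.

\begin{lemma}\label{lem:split}
The \'etale topology is generated by open covers and splitting covers.
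\end{lemma}

\begin{proof}
Consider an \'etale cover of $X$ and a point $x\in|X|$. Choose a point $w$ over $x$
in a standard \'etale open $W$ of some member of the cover. By the Jacobian
criterion, $\kappa(w)/\kappa(x)$ is finite separable. By Krasner's lemma, its Galois
closure is the splitting field of a polynomial $\rho$ as above, defined on a
neighborhood $U$ of $x$.

Let $y\in|U_\rho|$ lie over $x$. The extensions of $\kappa^+(x)$ to the splitting
field are conjugate, so there is a $\kappa^+(x)$-algebra map
$\kappa^+(w)\to\kappa^+(y)$. Thus the equations of $W$ have a zero in $\kappa^+(y)$.
This ring is the colimit of the algebras of the affine formal neighborhoods of $y$.
By Lemma \ref{lem:hensel}, some neighborhood of $y$ therefore maps to $W$ over $X$.
By Lemma \ref{lem:closed}, these neighborhoods cover $U_\rho$ after shrinking $U$.
\end{proof}

\section{Rigid analytic motives}

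In this section, we recall the definition of $D$ and prove a continuity property.
Localization and quasi-compact base change are then deduced from it.

\subsection{The construction}\label{sub:formal}

Effective motives over $S$ are the $\B^1$-invariant $\tau$-(hyper)sheaves of
$\Lambda$-modules on smooth $S$-spaces. One obtains $D(S)$ by inverting the reduced
motive $\T$ of the unit circle $\mathbb U^1\subset\B^1$ \cite[\S2.1]{AGV}. We write
$\M(W)$ for the motive of a smooth $S$-space $W$. For $g:W\to S$ arbitrary and
$M\in D(S)$, we put $\Gamma(W,M)=\map(\one,g^*M)$. We write $D_0$ for the
Nisnevich, non-hypercomplete, version of $D$.

The following properties are formal consequences of this kind of construction; see
\cite[\S4.5]{Ayo07}, \cite{Rob} and \cite[Appendix C]{Hoy}.
\begin{itemize}
\item $D$ is a presheaf of stable presentable monoidal $\infty$-categories, and a
sheaf for open covers. Pullback to a $\tau$-cover is conservative. The motives
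$\M(W)$ generate $D(S)$ under colimits, shifts and twists.
\item For $e$ smooth, $e^*$ has a left adjoint $e_\sharp$ satisfying base change
and the projection formula. Smooth base change for direct images follows by
adjunction.
\item $D(S)\subset D_0(S)$ consists of those $M$ for which all the
$\Gamma(-,M(k))$ are $\tau$-(hyper)sheaves. The inclusion commutes with direct
images and smooth inverse images, and its left adjoint with all inverse images.
\end{itemize}
Since $\A^1$ is an increasing union of balls, $\M(\A^1)\simeq\one$. Mayer--Vietoris
on $\PP^1$ then gives
\begin{equation}\label{eq:tate}
\M(\A^1)/\M(\A^1\smallsetminus0)\simeq\M(\PP^1)/\M(\infty)\simeq
\M(\B^1)/\M(\mathbb U^1)\simeq\T[1].
\end{equation}
In particular, the cyclic permutation of $\T^{\otimes3}$ is homotopic to the
identity, and $D(S)$ is the colimit of the effective category along $\T\otimes-$
\cite[Corollary 2.22]{Rob}.

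For $S$ qcqs, $D_0(S)$ can be built from the category $\Sm(S)$ of qcqs smooth
$S$-spaces \cite[Lemma C.3]{Hoy}. On it, the Nisnevich topology is generated by the
generic fibers of elementary Nisnevich squares of formal models
\cite[Appendix A]{BH}. These squares are Cartesian, have a monomorphism as one leg,
and are stable under base change and passage to diagonals. So, by Voevodsky's
criterion \cite[Theorem 3.2.5]{AHW}, a presheaf is a sheaf if and only if it
vanishes on $\emptyset$ and takes these squares to Cartesian squares. Hence
filtered colimits of Nisnevich motives are computed sectionwise, and
$\Gamma(W,-)$ commutes with colimits on $D_0(S)$ for $W$ qcqs.

\subsection{Continuity}

Let $X=\Sp A$, and let $R=\colim R_\alpha$ be a filtered colimit of $A$-algebras
such that each $X_\alpha=\Sp R_\alpha$ is smooth over $X$. Put $X_\infty=\Sp R$.

\begin{prop}\label{prop:cont}
Let $U_o\in\Sm(X_o)$ for some index $o$, with base changes $U_\alpha$ and
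$U_\infty$. For every $M\in D_0(X)$, we have
$\colim_\alpha\Gamma(U_\alpha,M)\simeq\Gamma(U_\infty,M)$.
\end{prop}

\begin{proof}
Let $\cL=\colim_\alpha\Sm(X_\alpha)$ be the category of systems $U=(U_\alpha)$ as in
the statement, with the Nisnevich squares coming from the $\Sm(X_\alpha)$.
Voevodsky's criterion applies to it as well. Base change gives functors
\[
\Sm(X)\xrightarrow{\ u\ }\cL\xrightarrow{\ \lambda\ }\Sm(X_\infty).
\]
On each of the three categories, call a presheaf \emph{local} if it is a
$\B^1$-invariant Nisnevich sheaf, and call a map a \emph{motivic equivalence} if the
reflection onto local objects inverts it. We write $u_!$ and $\lambda_!$ for left
Kan extension and $\lambda^*$ for restriction. All three preserve colimits.

\step{1}
The functors $u$ and $\lambda$ respect Nisnevich squares and balls. So $u_!$ and
$\lambda_!$ preserve motivic equivalences, and $\lambda^*$ preserves local objects.
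Since $U_\alpha$ is smooth over $X$, we have $u_!\cF(U)=\colim\cF(U_\alpha)$, as one
checks on representables. So $u_!$ preserves local objects too.

We claim that $\lambda^*$ preserves motivic equivalences. A model of $U_o$ gives by
base change models $\cU_\alpha$ of the $U_\alpha$, whose limit $\cU_\infty$ is a
model of $U_\infty$. Admissible ideals and Nisnevich covers of $\cU_\infty$ are
finitely presented data modulo a power of $\pi$, so they come from a finite stage.
Thus:
\begin{enumerate}
\item[$(*)$] Every model of $U_\infty$ is dominated by a limit of models of the
$U_\alpha$. Every Nisnevich or Zariski cover of this limit is refined by one coming
from a finite stage.
\end{enumerate}
Hence $\lambda$ is cocontinuous, and $\lambda^*$ preserves Nisnevich-local
equivalences. Next, consider the presheaves of rings
\[
O_1(U)=\colim\cO^+(U_\alpha),\qquad O_2(U)=\cO^+(U_\infty).
\]
The first is represented by the interval $\B^1$ of $\cL$, and the second is
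$\lambda^*\B^1$. Multiplication $O_1\times O_i\to O_i$ is a homotopy contracting
$O_i$. So $\lambda^*$ takes each projection $W\times\B^1\to W$ to a homotopy
equivalence. This proves the claim.

\step{2}
Let $H$ be standard smooth over $A$. We show that the unit
$u_!\cF\to\lambda^*\lambda_!u_!\cF$ is a motivic equivalence for the free presheaf
$\cF=\Lambda(H)$. This map is $\Lambda(H_1)\to\Lambda(H_2)$, where $H_i$ is the
presheaf of zeros of $F$ in $O_i^{m+n}$. Let $\overline H_i$ be the presheaf
quotient of $H_i$ by closeness.

By Lemma \ref{lem:hensel}, the \v Cech nerve of $H_i\to\overline H_i$ has $k$-th
term $H_i\times O_i^{mk}$, and the degeneracy from $H_i$ is the zero section. This
is a homotopy equivalence for each $k$. Passing to realizations,
$\Lambda(H_i)\to\Lambda(\overline H_i)$ is a motivic equivalence.

It is now enough to see that $\overline H_1\to\overline H_2$ is locally bijective.
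By $(*)$, after passing to an open cover in $\cL$, we may assume that
$U_\alpha=\Sp C_\alpha$ and that the zeros and congruences in question are defined
over $C=\colim C_\alpha$. Recall that $C/\pi^k=\colim C_\alpha/\pi^k$. So two zeros
from a finite stage which are close over $C$ are close over some $C_\alpha$.
Likewise, a zero over $C$ is congruent modulo $\pi^{2c+1}$ to a tuple in some
$C_\alpha$ on which $F$ vanishes modulo $\pi^{2c+1}$. By Lemma \ref{lem:hensel}, it
is close to a zero over $C_\alpha$.

\step{3}
The motives of standard smooth spaces generate, by Mayer--Vietoris for finite
covers by rational subsets. By Steps 1 and 2, the unit is therefore a motivic
equivalence for every $\cF$. Let $\cF$ be local and let $\cF_\infty$ be its motivic
inverse image on $X_\infty$, that is, the localization of $\lambda_!u_!\cF$. Then
$u_!\cF\to\lambda^*\cF_\infty$ is a motivic equivalence between local objects, so
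it is invertible. This is the statement for effective motives.

In the stable case both sides commute with colimits in $M$, so we may take
$M=\T^{\otimes-k}\otimes\Sigma^\infty_{\T}\cF$. Then $\Gamma(U_\alpha,M)$ is the
colimit over $r$ of the effective mapping spectra
$\map(\T^{\otimes(r+k)},\T^{\otimes r}\otimes\cF)$ over $U_\alpha$. These are
natural direct summands of the sections of $\T^{\otimes r}\otimes\cF$ over
$U_\alpha\times(\mathbb U^1)^{r+k}$. The same holds for $U_\infty$, and the
effective case applies.
\end{proof}

\subsection{Localization}

\begin{thm}\label{thm:loc}
Let $i:Z\to X$ be a closed immersion with open complement $j:U\to X$. Then
$i_*:D(Z)\to D(X)$ is fully faithful with essential image the kernel of $j^*$, and
$j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a cofiber sequence.
\end{thm}

\begin{proof}
Smooth base change gives $j^*i_*=0$ and $i^*j_\sharp=0$. So the cofiber $C$ of
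$j_\sharp j^*M\to M$ satisfies $j^*C=0$ and $i^*C\simeq i^*M$. The last assertion
therefore follows from the first. Note also that $i_*$ is conservative, on motives
and on Nisnevich sheaves. This follows from Lemma \ref{lem:lift}(1), as every open
of $W_Z$ is again of this form.

\step{1}
Assume that $D=D_0$. We show that $C\to i_*i^*C$ is invertible if $j^*C=0$. The
question is local, so by Lemma \ref{lem:approx} we may assume that $X=\Sp A$ and
that $Z=X_\infty$ for a system of open neighborhoods $X_\alpha$ of $Z$. For
$W\in\Sm(X)$, Mayer--Vietoris for $W=W_\alpha\cup W_U$ gives
$\Gamma(W,C)\simeq\Gamma(W_\alpha,C)$. By Proposition \ref{prop:cont}, we get
$\Gamma(W,C)\simeq\Gamma(W_Z,C)$. This also holds for the twists of $C$, so
$C\simeq i_*i^*C$. Taking $C=i_*N$ shows that $i_*$ inverts the counit
$i^*i_*N\to N$. So the counit is invertible.

\step{2}
For general $D$, it remains to show that $N\in D_0(Z)$ lies in $D(Z)$ if $i_*N$ lies
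in $D(X)$. We argue as in \cite[\S3.2]{MV}. Let $\cF=\Gamma(-,N(k))$, and let $\cF'$
be its $\tau$-(hyper)sheafification. As $\cF(\emptyset)=0$, we get the same $\cF'$
if we discard the empty cover of $\emptyset$ from the topology over $Z$. With this
change, $W\mapsto W_Z$ is cocontinuous by Lemma \ref{lem:lift}(2). So
$i_*\cF\to i_*\cF'$ is a $\tau$-local equivalence between $\tau$-(hyper)sheaves,
hence is invertible. By conservativity, $\cF\simeq\cF'$.
\end{proof}

\subsection{Quasi-compact base change}

This subsection is not used in Section \ref{sec:six}.

\begin{thm}\label{thm:qc}
Assume that $D$ is not hypercompleted, and that $\Lambda$ is eventually coconnective
if $\tau=\et$. For a Cartesian square with $f:Y\to X$ qcqs, the map
$g^*f_*N\to f'_*g'^*N$ is invertible for every $N\in D(Y)$.
\end{thm}

\begin{proof}
\step{1}
Assume that $D=D_0$. We may suppose that $X=\Sp A$, and it is enough to compare
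sections over smooth $X'$-spaces $W=\Sp R$ with $R$ an $A$-algebra. Write
$R=\colim R_\alpha$ as in Lemma \ref{lem:approx} and put $W_\alpha=\Sp R_\alpha$. By
Proposition \ref{prop:cont} and smooth base change, the map on sections is
\[
\colim_\alpha\Gamma(Y\times_XW_\alpha,N)\to\Gamma(Y\times_XW,N).
\]
Mayer--Vietoris in a qcqs model of $Y$ reduces us to $Y=\Sp B$ with $B$ an
$A$-algebra. Now apply Proposition \ref{prop:cont} to the $B$-algebras
$B\mathbin{\widehat\otimes}_AR_\alpha$.

\step{2}
Let $\tau=\et$. The question is \'etale local on $X$. So we may assume that $X$ lies
over $\Z[\zeta]$, with $\zeta$ a primitive third or fourth root of unity. For a
splitting cover $U_\rho\to U$ over $\Z[\zeta]$, let $\eta:\one\to I$ be the cofiber
of $\M(U_\rho)\to\one$. Descent along this cover for a motive $M$ means that the
tower $\map(I^{\otimes k},M)$, with transition maps induced by $\eta$, has zero
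limit \cite[Proposition 2.14]{MNN}.

We claim that $\eta^{\otimes r}$ is null in $D(U)$ for an integer $r$ depending only
on $\deg\rho$. Indeed, $\eta$ is pulled back from the analogous map of \'etale
sheaves on the $\Z[\zeta]$-scheme $S$ of monic polynomials of this degree with
invertible discriminant. There, $I^{\otimes r}$ is locally a finite sum of copies of
$\Lambda[r]$. So it is truncated and $r$-connective. The scheme $S$ has finite
\'etale cohomological dimension, by \cite[Expos\'e X, Th\'eor\`eme 6.2]{SGA4} for
torsion sheaves and by its finite Krull dimension for rational ones. Thus
$\pi_0\Gamma(S,I^{\otimes r})=0$ for large $r$.

\step{3}
Let $G$ be the inverse image of $N\in D(Y)$ in $D_0(Y')$. It suffices to show that
$G\in D(Y')$. For then $f'_*G$ is \'etale local too, and the equivalence of Step 1
is the map in the statement.

By Lemma \ref{lem:split}, we need only check descent for $G$ and its twists along
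splitting covers, and this can be done locally. So let $W=\Sp R$ be smooth over $Y'$,
with $R$ a $B$-algebra for some open $\Sp B\subset Y$, and let $\rho\in R[t]$ have
discriminant dividing a power of $\pi$. Write $R=\colim R_\alpha$ over $B$ as in
Lemma \ref{lem:approx}. Then $\rho$ lifts to some $R_\alpha$, with the same property
for $\alpha$ large. Each $I^{\otimes k}$ is a finite colimit of motives of fiber
powers of the cover. So, by Proposition \ref{prop:cont}, the tower for $G$ over $W$
is the colimit of the towers for $N$ over the $\Sp R_\alpha$. By Step 2, its $r$-fold
transition maps vanish on homotopy groups. Its limit is therefore zero.
\end{proof}

\section{The six-functor formalism}\label{sec:six}

In this section, we prove the extended proper base change theorem, in a form which
also covers the projection formula. We then construct the exceptional functors and
compute them for proper and for smooth morphisms.

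\subsection{Extended proper base change theorem}

\begin{dfn}\label{dfn:op}
Let $S_1$ and $S_2$ be spaces over $S$. An \emph{operator} $\phi$ over $S$ is a
family of exact functors $D(X\times_SS_1)\to D(X\times_SS_2)$, indexed by the
$S$-spaces $X$ and pseudonatural for inverse images, such that the mate
$e_\sharp\phi\to\phi e_\sharp$ is invertible for every smooth morphism $e$ of
$S$-spaces. Here and below, a morphism of $S$-spaces and its base changes to $S_1$
and $S_2$ are denoted by the same letter.
\end{dfn}

\begin{exm}\label{exm:op}
By Subsection \ref{sub:formal}, the following are operators: $g^*$ for any
$g:S'\to S$; $g_\sharp$ for smooth $g:S'\to S$; and $M\otimes-$ for $M\in D(S)$.
Operators are stable under composition.
\end{exm}

\begin{thm}\label{thm:main}
For an operator $\phi$ over $S$ and a proper morphism $f:Y\to X$ of $S$-spaces, the
mate $\phi f_*\to f_*\phi$ is invertible.
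\end{thm}

The proof starts from the following form of Ayoub's purity theorem.

\begin{lemma}\label{lem:ayoub}
Let $p:\PP^n_X\to X$ be the projection. Let $p_1,p_2$ be the projections of
$\PP^n_X\times_X\PP^n_X$ and $\delta$ its diagonal. Then $\Sigma=p_{1\sharp}\delta_*$
is an equivalence, and the map $p_\sharp\to p_*\Sigma$ adjoint to
\begin{equation}\label{eq:purity}
p^*p_\sharp\simeq p_{1\sharp}p_2^*\to p_{1\sharp}\delta_*\delta^*p_2^*\simeq\Sigma
\end{equation}
is invertible.
\end{lemma}

\begin{proof}
This statement holds in every premotivic triangulated category over finite type
$\Z$-schemes which satisfies localization, $\A^1$-invariance and stability
\cite[\S1.7]{Ayo07}, \cite[Theorem 2.4.28]{CD}. Apply it to the homotopy categories
of the $D(S_X)$, for $S$ of finite type over $\Z$. The hypotheses hold by Subsection
\ref{sub:formal}, by \eqref{eq:tate} and by Theorem \ref{thm:loc}.
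\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any morphism $a:X_1\to X_2$ of $S$-spaces and any $N\in D(X_1\times_SS_1)$, call
$(a,N)$ \emph{good} if $\phi a_*N\to a_*\phi N$ is invertible. By smooth base change,
this is local on $X_2$. Since mates compose, we have the rule:
\begin{equation}\label{eq:rule}
\text{if $(a,N)$ is good, then $(ba,N)$ is good if and only if $(b,a_*N)$ is good.}
\end{equation}
We say that $N$ is \emph{supported on} a closed set $Z\subset|X_1|$ if it vanishes
over the open complement. Then so is $\phi N$, and $a_*N$ is supported on the closure
of $a(Z)$.

\step{1}
\emph{If $a$ is an immersion, $N$ is supported on $Z$, and $a(Z)$ is closed in $X_2$,
then $(a,N)$ is good.} Over $X_2\smallsetminus a(Z)$ both sides vanish. So we may
replace $X_2$ by an open in which $X_1$ is closed. Both sides then vanish on the
complement of $X_1$, and $a^*$ identifies both with $\phi N$. Conclude by Theorem
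\ref{thm:loc}.

\step{2}
\emph{If $p$ is the projection of a projective space, every $(p,N)$ is good.} The map
\eqref{eq:purity} is built from inverse images, $\sharp$-pushforwards and $\delta_*$,
with their units and counits. The operator $\phi$ commutes with all of these, using
Step 1 for $\delta_*$. So the composite
\[
\phi p_\sharp\xrightarrow{\sim}\phi p_*\Sigma\to p_*\phi\Sigma\simeq p_*\Sigma\phi
\]
agrees with the equivalence $\phi p_\sharp\simeq p_\sharp\phi\simeq p_*\Sigma\phi$ of
Lemma \ref{lem:ayoub}. The middle arrow is therefore invertible, and $\Sigma$ is
essentially surjective.

\step{3}
We now treat $f$. We may assume that $X$, hence $Y$, is qcqs. Cover $Y$ by finitely
many quasi-compact opens which are quasi-projective over $X$. By Mayer--Vietoris,
every motive over $Y\times_SS_1$ is a finite limit of direct images from their
intersections. So it is enough to show that $(f,v_*N)$ is good, where $v:V\to Y$ is a
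quasi-compact open with an immersion $\iota:V\to P=\PP^n_X$ over $X$. Consider
\[
\begin{array}{ccccc}
V&\xrightarrow{\ \gamma=(v,\iota)\ }&Q=Y\times_XP&\xrightarrow{\ h\ }&P\\
&&{\scriptstyle q}\big\downarrow&&\big\downarrow{\scriptstyle p}\\
&&Y&\xrightarrow{\ f\ }&X.
\end{array}
\]
The motive $K=\gamma_*N$ satisfies $q_*K=v_*N$ and is supported on the closure $Z$ of
$\gamma(|V|)$. By Step 2 for $p$ and $q$, and by \eqref{eq:rule} applied to $fq=ph$,
it is enough to show that $(h,K)$ is good.

This is local on $P$. By Proposition \ref{prop:chow}, we may thus assume that there
are an open immersion $j:Q'\to Q$ with $Z\subset Q'$ and an immersion
$e:Q'\to\PP^m_P$ over $P$ with $e(Z)$ closed. By Step 1, both $(e,j^*K)$ and
$(j,j^*K)$ are good. The first fact and Step 2 show that $(hj,j^*K)$ is good. The
second then shows that $(h,j_*j^*K)$ is good. Finally $K\simeq j_*j^*K$, as one checks
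over $Q'$ and over $Q\smallsetminus Z$.
\end{proof}

\begin{cor}[Extended proper base change]\label{cor:pbc}
Let $f:Y\to X$ be proper. The following maps are invertible:
\[
g^*f_*\to f'_*g'^*\ \ (g\text{ arbitrary}),\qquad
g_\sharp f'_*\to f_*g'_\sharp\ \ (g\text{ smooth}),\qquad
M\otimes f_*N\to f_*(f^*M\otimes N).
\]
Moreover, $f_*$ preserves colimits.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to the operators of Example \ref{exm:op}, with $S=X$.
For a fold map $g:\coprod X\to X$, the functor $g_\sharp$ is the direct sum. This
gives the last assertion.
\end{proof}

\subsection{The exceptional functors, I. Construction}\label{sub:constr}

Call a class of morphisms in a category \emph{stable} if it contains the isomorphisms
and is closed under composition, base change and diagonals. We use two purely
categorical results. The first is \cite[Proposition A.5.10]{Mann}, based on \cite{LZ},
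in the form of \cite[Theorems A and B]{CLL}. For the second, see
\cite[Proposition 3.4.8, Theorem 3.4.11 and Lemma 4.7.1]{HM}.\footnote{As in
\cite{HM}, lax monoidal functors on correspondences are understood operadically when
there are no finite products. Where a source assumes finite products, adjoin them
freely, and assign to a formal product of spaces the tensor product of their
categories. The hypotheses persist, since all the adjoints involved are linear and
preserve colimits.}

\begin{thm}\label{thm:cat}
Let $\mathcal C$ be an ordinary category with fiber products and $D$ a presheaf of
stable presentable monoidal $\infty$-categories on it.
\begin{enumerate}
\item Let $\mathsf I,\mathsf P\subset\mathsf E$ be stable classes such that every
morphism in $\mathsf E$ is of the form $pj$ with $p\in\mathsf P$ and $j\in\mathsf I$.
Assume that $j^*$ has a left adjoint $j_\sharp$ for $j\in\mathsf I$, and that $p^*$
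has a colimit-preserving right adjoint $p_*$ for $p\in\mathsf P$. Assume that both
satisfy base change and the projection formula, and that
$j_\sharp p'_*\to p_*j'_\sharp$ is invertible for Cartesian squares. Then $D$ extends
to a lax monoidal functor $\Corr(\mathcal C,\mathsf E)\to\Prl$ with $j_!=j_\sharp$ and
$p_!=p_*$, the base change equivalences for these being the usual mates.
\item Let $\mathsf E\subset\mathsf E'$ be stable classes and let $D$ be extended to
$\Corr(\mathcal C,\mathsf E)$. Assume that the source of each $f\in\mathsf E'$ has a
small cover by morphisms $v\in\mathsf E$ with $fv\in\mathsf E$, along which the
presheaf $D^!$ satisfies descent after any base change. Then $D$ extends further to
$\Corr(\mathcal C,\mathsf E')$.
\end{enumerate}
\end{thm}

A quasi-projective morphism of spaces need not be an open immersion followed by a
projective morphism. We remedy this by allowing topological closures.

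\begin{cons}
Let $\mathcal C$ be the category of pairs $(X,Z)$, with $X$ a space and $Z\subset|X|$
closed. A morphism $(Y,W)\to(X,Z)$ is a morphism $f:Y\to X$ with $f(W)\subset Z$. A
fiber product of pairs is the fiber product of spaces, with the intersection of the
inverse images of the closed sets.

Let $j$ be the inclusion of $X\smallsetminus Z$, and let $D(X,Z)$ be the quotient of
$D(X)$ by the ideal $j_\sharp D(X\smallsetminus Z)$. This is a presheaf of presentable
monoidal $\infty$-categories on $\mathcal C$. We identify $D(X,Z)$ with the motives
supported on $Z$. The quotient functor is then $\one_Z\otimes-$, where $\one_Z$ is the
cofiber of $j_\sharp\one\to\one$, and the inverse image along $f$ is
$\one_W\otimes f^*$. We have $f^*\one_Z=\one_{f^{-1}(Z)}$ and
$\one_Z\otimes\one_{Z'}=\one_{Z\cap Z'}$.

Put $f$ in $\mathsf E$ (resp.\ $\mathsf P$) if $Y\to X$ is quasi-projective (resp.\
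projective). Put it in $\mathsf I$ if $Y\to X$ is an immersion and $W$ is open in $Z$.
These classes are stable, by the Segre embedding. If $f\in\mathsf E$ and
$Y\to\PP^n_X$ is an immersion, then $W$ is open in its closure $\overline W$ in
$\PP^n_X$. So
\[
(Y,W)\to(\PP^n_X,\overline W)\to(X,Z)
\]
factors $f$ as a morphism in $\mathsf I$ followed by one in $\mathsf P$.
\end{cons}

\begin{thm}\label{thm:shriek}
The functor $D$ extends to a lax monoidal functor
$\Corr(\mathrm{RigSpc},\mathrm{lft})\to\Prl$, with $j_!=j_\sharp$ for open immersions
and $p_!=p_*$ for projective morphisms.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:cat}(1) for pairs. For
$p:(Y,W)\to(X,Z)$ in $\mathsf P$, the right adjoint is the restriction of $p_*$ to
motives supported on $W$. It preserves colimits and satisfies the projection formula
by Corollary \ref{cor:pbc}. Base change along $g:(X',Z')\to(X,Z)$ is Theorem
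\ref{thm:main} for the operator $\one_{Z'}\otimes g^*$.

Call a morphism $(Y,W)\to(X,Z)$ in $\mathsf I$ \emph{neutral} if $W=Z$. Neutral
morphisms are stable under base change, and they induce equivalences on $D$. For
closed immersions this is Theorem \ref{thm:loc}. For open immersions it is descent for
the cover $X=Y\cup(X\smallsetminus Z)$. For a general morphism in $\mathsf I$, choose
an open $U\subset X$ with $U\cap Z=W$. The morphisms
$(Y,W)\leftarrow(Y\cap U,W)\to(U,W)$ are neutral. So we need only consider morphisms
$j:(U,U\cap Z)\to(X,Z)$. For these, the left adjoint is the restriction of the usual
$j_\sharp$. Base change and the projection formula are inherited from it, and the
exchange with $p_*$ is Corollary \ref{cor:pbc}.

Thus $D$ extends to $\Corr(\mathcal C,\mathsf E)$. Restricting along
$X\mapsto(X,|X|)$, we get exceptional functors for quasi-projective morphisms of
spaces. For open immersions $j^!=j^*$, so $D^!$ has descent for open covers. As a
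morphism locally of finite type is quasi-projective locally on its source, Theorem
\ref{thm:cat}(2) applies.
\end{proof}

\subsection{The exceptional functors, II. Proper and smooth morphisms}

\begin{lemma}\label{lem:shriekop}
For $f:Y\to X$ locally of finite type, the exceptional direct images along the base
changes of $f$ form an operator over $X$.
\end{lemma}

\begin{proof}
We must show that $e_\sharp f_!\to f_!e_\sharp$ is invertible for smooth $e$. This is
clear if $f$ is an open immersion. If $f$ is projective, it is the second map of
Corollary \ref{cor:pbc}, because the two ways of forming this double mate agree
\cite[\S2.1]{CLL}. By composition, it holds for quasi-projective $f$. In general, it
then holds on the image of $v_!$, for each open immersion $v:V\to Y$ with $fv$
quasi-projective. These images generate under colimits, and both sides preserve
colimits.
\end{proof}

\begin{thm}\label{thm:ambi}
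Let $f:Y\to X$ be a morphism of spaces.
\begin{enumerate}
\item If $f$ is proper, then $f_!\simeq f_*$.
\item If $f$ is smooth, then $f_\sharp\simeq f_!(\Th(\Omega_f)\otimes-)$ and
$f^!\simeq\Th(\Omega_f)\otimes f^*$.
\end{enumerate}
\end{thm}

Here $\Th(\Omega_f)=\M(T_f)/\M(T_f\smallsetminus0)$, where $T_f$ is the vector bundle
with linear forms $\Omega_f$. It is invertible by \eqref{eq:tate}.

\begin{proof}
Let $p_1,p_2$ be the projections of $Y\times_XY$ and $\delta$ the diagonal. If $f$ is
proper, Theorem \ref{thm:main} for the operator $f_!$ gives
$f_!p_{2*}\simeq f_*p_{1!}$. Composing with $\delta_*=\delta_!$ gives (1).

If $f$ is smooth, Lemma \ref{lem:shriekop} gives
$f_\sharp p_{1!}\simeq f_!p_{2\sharp}$. Composing with $\delta_!$ gives
$f_\sharp\simeq f_!p_{2\sharp}\delta_!$. By the projection formulas,
$p_{2\sharp}\delta_!\simeq\theta\otimes-$ with $\theta=p_{2\sharp}\delta_!\one$. Lemma
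\ref{lem:purity} below identifies $\theta$. The formula for $f^!$ follows by
adjunction.
\end{proof}

\begin{lemma}\label{lem:purity}
For $f$ smooth, $\theta\simeq\Th(\Omega_f)$.
\end{lemma}

\begin{proof}
We use the contractibility of the space of tubular neighborhoods. Let
$W\subset Y\times_XY$ be an open in which the diagonal is closed, viewed over $Y$ by
$p_2$. By Theorem \ref{thm:loc}, $\theta=\M(W)/\M(W\smallsetminus Y)$. Locally on
$Y=\Sp B$, Lemma \ref{lem:hensel} identifies the locus of close pairs, which is an open
neighborhood of the diagonal, with $\B^d_Y$.

A germ of a function along the zero section of $\B^d_Y$ is, locally on $Y$, a power
series converging on a smaller ball. Indeed, it is defined on an admissible blowup of
$B\langle s\rangle$, and on the ball $|s|\leq|\pi^k|$, for $k$ large, the center is
generated by elements of $B$. A germ of a map which fixes the zero section and has
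derivative the identity takes the form $s\mapsto s+\pi G(s)$ after rescaling. By
contraction, it is an automorphism of a small ball.

For $Y'$ smooth over $Y$, let $\mathcal J(Y')$ be the set of germs along $Y'$ of
$Y'$-morphisms $W_{Y'}\to(T_f)_{Y'}$ which take the section to zero and have derivative
the identity. By the above and excision, such a germ induces an isomorphism of pointed
sheaves of sets $W/(W\smallsetminus Y)\simeq T_f/(T_f\smallsetminus0)$ over $Y'$. This
gives a map from $\mathcal J$ to the sheaf of spaces $\mathcal H$ of equivalences
$\theta\simeq\Th(\Omega_f)$, and $\mathcal H$ is $\B^1$-invariant. Locally on $Y$, the
presheaf $\mathcal J$ has a section $\psi_0$, and the homotopy $(1-u)\psi_0+u\psi$ then
contracts it. So $\mathcal J\to*$ is a motivic equivalence, and
$\mathcal H(Y)\simeq\mathrm{Map}(\mathcal J,\mathcal H)$ is nonempty.
\end{proof}

\begin{prop}\label{prop:orient}
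For $D=\mathbf{RigDA}_{\et}(-;\Q)$, the Thom motive of a vector bundle of rank $d$ is
$\Q(d)[2d]$.
\end{prop}

\begin{proof}
A morphism from a space $U$ to a finite type $\Z$-scheme $S$ induces, by
analytification, a monoidal functor $\mathbf{DA}_{\et}(S;\Q)\to D(U)$, naturally in
$U\to S$. Choose a trivializing open cover with \v Cech nerve $U_\bullet$. Its cocycle
is a map from $U_\bullet$ to the bar construction $\mathrm{GL}_d^\bullet$ over $\Z$.
The Thom motive is the image of the Thom motive $\Theta$ of the universal bundle, which
is an object of $\lim\mathbf{DA}_{\et}(\mathrm{GL}_d^\bullet;\Q)$.

Now $\Theta(-d)[-2d]$ is a descent datum on the unit object. Over each of the regular
connected schemes $\mathrm{GL}_d^k$, the endomorphism space of the unit is the discrete
ring $\Q$ \cite[Proposition 11.1]{Ayo14}. So the cosimplicial groupoid of objects
equivalent to the unit is constant with value $\mathrm B\Q^\times$. Its limit is
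connected, and the descent datum is trivial.
\end{proof}

\begin{cor}\label{cor:dual}
If $f$ is smooth and proper, then $f_\sharp\one$ is dualizable with dual $f_*\one$. If
$f$ is locally of finite type, then
\[
f^!\iHom(M,M')\simeq\iHom(f^*M,f^!M')\qquad\text{and}\qquad
\iHom(f_!N,M)\simeq f_*\iHom(N,f^!M).
\]
\end{cor}

\begin{proof}
The smooth and the proper projection formulas give
$\iHom(f_\sharp\one,M)\simeq f_*f^*M\simeq f_*\one\otimes M$, which is the first
assertion. The two equivalences are adjoint to the projection formula for $f_!$,
read as a functor of $N$ and of $M$ respectively.
\end{proof}

\end{document}
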